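\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a zero density estimate]{A short proof of Selberg's zero density estimate for $\GL_2$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F66, 11M41}
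\keywords{$L$-functions; zero density estimate; mollifier; Poincar\'e series}

\begin{abstract}
We give a short proof of the zero density estimate of Beckwith, Liu, Thorner, and Zaharescu for cuspidal $\GL_2$ $L$-functions over $\Q$, with a slightly larger exponent. The mollified second moment is bounded by the $L^2$ mass of a mollified cusp form in a sector, and Weil's bound for Kloosterman sums suffices to estimate this mass.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Main result}

Write $N(\sigma,T)$ for the number of zeros of the Riemann zeta function in the region $\re(s)\geq\sigma$, $|\im(s)|\leq T$. A theorem of Selberg \cite[Theorem 9.19C]{Titchmarsh} states that
\begin{equation}\label{eq:selberg}
N(\sigma,T)\ll T^{1-\frac14(\sigma-\frac12)}\log T,\qquad \sigma\geq\tfrac12.
\end{equation}
The strength of \eqref{eq:selberg} lies in the single power of $\log T$, which makes the bound nontrivial as soon as $\sigma-\frac12$ is a large multiple of $1/\log T$.

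Now let $\pi$ be a cuspidal automorphic representation of $\GL_2$ over $\Q$ whose central character is unitary. Counting zeros with multiplicity, put
\[
N_\pi(\sigma,T):=\#\{\rho=\beta+i\gamma\colon L(\rho,\pi)=0,\ \beta\geq\sigma,\ |\gamma|\leq T\}.
\]
Luo \cite{Luo} obtained the analogue of \eqref{eq:selberg} for holomorphic eigenforms of level one, with $\frac1{72}$ in place of $\frac14$. Beckwith, Liu, Thorner, and Zaharescu \cite[Theorem 1.1]{BLTZ} treated every $\pi$, with any exponent $c<\frac14-\frac\theta2$, where $\theta\in[0,\frac7{64}]$ is an admissible exponent toward the Ramanujan conjecture. Stronger bounds are available for fixed $\sigma>\frac12$ (see Cossaboom \cite{Cossaboom} and the references there), but they lose a factor $T^{o(1)}$ and say nothing at distance $O(1/\log T)$ from the critical line. This paper gives a short proof of the following.

\begin{theorem}\label{thm:main}
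Let $\pi$ be a cuspidal automorphic representation of $\GL_2$ over $\Q$ with unitary central character, and let $0<c<\frac27$. For all $\sigma\geq\frac12$ and $T\geq2$,
\[
N_\pi(\sigma,T)\ll_{\pi,c}T^{1-c(\sigma-\frac12)}\log T.
\]
\end{theorem}

The case $c=\frac14$ contains \cite[Theorem 1.1]{BLTZ} for every value of $\theta$, including $\theta=0$. In \cite{BLTZ}, that theorem is applied to the value distribution of $L(\frac12+it,\pi)$ and to the fractional parts of multiples of $\gamma$. Those deductions use only its statement, and we do not repeat them.

\begin{remark}
The larger exponent does not come from a longer mollifier. Ours has length $T^\varpi$ with $\varpi<\frac17$, while \cite{BLTZ} allows $\varpi<\frac14-\frac\theta2$. We gain by tapering the coefficients only near $T^{\varpi}$, rather than from $T^{\varpi/2}$ onward. One should expect the same change to improve the exponent in \cite{BLTZ} as well.
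\end{remark}

\subsection{The method and its sources}

The proof in \cite{BLTZ} opens a mollified second moment with the approximate functional equation. The off-diagonal terms are bounded by a result of Andersen and Thorner \cite[Proposition 3.4]{AT}, which rests on the Blomer--Harcos spectral decomposition of shifted convolution sums and the spectral large sieve. The diagonal terms are evaluated as in \cite{Bernard}, with a triple contour integral and a zero-free region for $L(s,\pi\times\widetilde\pi)$. A convexity theorem then supplies the decay in $\sigma$.

We need none of these steps. We mollify the newform $F$ attached to $\pi$, forming $\Phi(z)=\sum_a\xi_aF(az)$, and we bound the mollified moment by the hyperbolic $L^2$ mass of $\Phi$ in the sector $|x|\leq Ty$. The Fricke involution reflects the tip of the sector away from the real axis. The off-diagonal terms are then Fourier coefficients of the \emph{bounded} functions $F(az)\overline{F(bz)}$, and the Cauchy--Schwarz inequality and Weil's bound dispose of them. The diagonal terms are sums of squares, for which an Euler product bound suffices. The decay in $\sigma$ is read off from the Fourier expansion of $\Phi$.

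The ingredients have a history. Applying Plancherel's theorem along a slanted ray goes back to Titchmarsh \cite[Chapter VII]{Titchmarsh} and, for cusp forms, is the approach of Sarnak \cite{Sarnak}. The closest work in method that we know is that of Kelmer and Kontorovich \cite{KK}. They obtain the unmollified second moment in this way, bounding the Fourier coefficients of $|F|^2$ by mixing. Pairing a product of forms with a Poincar\'e series is due to Selberg \cite{Selberg65}, and the saving in the level in Lemma \ref{lem:offdiag} is the one that underlies density theorems for exceptional eigenvalues \cite{IS}. The Fourier expansion of the cutoff in Lemma \ref{lem:diag} is a standard device for smooth sieve weights \cite[Appendix D]{GT}, and Lemma \ref{lem:kernel} is in the spirit of Gallagher's lemma \cite{Gallagher}. The passage from a mollified moment to zeros is Selberg's. What we add is the combination of these tools in the sector, which gives the sharp mollified bound for all $\pi$ at once.

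\section{Preliminaries}

We write $s=\sigma+it$, $e(x)=e^{2\pi ix}$, and $\widehat g(u)=\int_\R g(x)e(-ux)\,dx$. Points of the upper half-plane $\HH$ are $z=x+iy$, and $d\omega=y^{-2}dx\,dy$. The letter $\epsilon$ denotes an arbitrarily small positive number, not always the same. Implied constants may depend on $\pi$, $c$, $\epsilon$, and the auxiliary functions that we fix.

Twisting $\pi$ by $|\det|^{i\tau}$ with $\tau\in\R$ translates the zeros vertically by a fixed amount. We may therefore assume that the central character of $\pi$ has finite order.

\subsection{\texorpdfstring{$\GL_2$ $L$}{GL2 L}-functions}

The facts in this subsection are standard; see \cite[Chapter 5]{IK}. For $\sigma>1$ we have the absolutely convergent expansions
\[
L(s,\pi)=\prod_p\prod_{j=1}^2\Big(1-\frac{\alpha_j(p)}{p^s}\Big)^{-1}=\sum_{n\geq1}\frac{\lambda(n)}{n^s},
\qquad
\frac1{L(s,\pi)}=\sum_{n\geq1}\frac{\mu_\pi(n)}{n^s}.
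\]
The function $L(s,\pi)$ is entire, grows polynomially in vertical strips, and satisfies
\begin{equation}\label{eq:count}
N_\pi(\tfrac12,T)\ll T\log T .
\end{equation}
By \cite[Appendix 2]{Kim} and \cite{BB},
\begin{equation}\label{eq:KS}
|\alpha_j(p)|\leq p^{7/64}.
\end{equation}
We use \eqref{eq:KS} and its archimedean counterpart only for convergence, and any exponent below $\frac14$ would do.

The partial Rankin--Selberg $L$-function $\prod_{p}\prod_{j,j'}(1-\alpha_j(p)\overline{\alpha_{j'}(p)}p^{-s})^{-1}$, taken over the unramified primes, converges absolutely for $\sigma>1$ and has a simple pole at $s=1$. Its negative logarithmic derivative has the nonnegative coefficient $|\alpha_1(p)^m+\alpha_2(p)^m|^2\log p$ at $p^m$. Keeping the terms with $m=1$ and restoring the finitely many ramified primes, we get
\begin{equation}\label{eq:RS}
\sum_p\frac{|\lambda(p)|^2\log p}{p^{1+x}}\ll\frac1x\qquad\text{for all $x>0$}.
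\end{equation}
(For $x\geq1$ the left side decays exponentially.)

\subsection{Newforms}

By the theory of newforms \cite{Casselman}, $\pi$ is generated by a holomorphic newform $f$ of weight $k\geq1$ or by a Maa\ss{} newform $f$ of weight $k\in\{0,1\}$, of some level $q$ and nebentypus $\chi$. Let $F=y^{k/2}f$ in the first case and $F=f$ in the second. We use three standard properties of $F$; see \cite[Chapter 14]{IK} and \cite[Sections 4 and 6]{DFI}.

First, $F$ is smooth and \emph{bounded} on $\HH$, and
\begin{equation}\label{eq:automorphy}
F(gz)=\chi(d)\Big(\frac{rz+d}{|rz+d|}\Big)^kF(z)\qquad\text{for }g=\begin{pmatrix}*&*\\ r&d\end{pmatrix}\in\Gamma_0(q).
\end{equation}

Second, $F$ has the Fourier expansion
\begin{equation}\label{eq:fourier}
F(z)=\sum_{n\geq1}\frac{\lambda(n)}{\sqrt n}\,\W(nz),\qquad \W(z):=W(y)e(x)+W(-y)e(-x).
\end{equation}
In the holomorphic case, $W(y)=y^{k/2}e^{-2\pi y}$ and $W(-y)=0$ for $y>0$. In the Maa\ss{} case, $W(\pm y)$ is a constant multiple of the Whittaker function $W_{\pm k/2,\,it_\pi}(4\pi y)$, where $|\im t_\pi|\leq\frac7{64}$ and the constant for the plus sign is nonzero. All we need is that $W$ is continuous on $\R\setminus\{0\}$, is not identically zero on $[1,2]$, and satisfies
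\begin{equation}\label{eq:W}
W(y)\ll|y|^{1/4}e^{-|y|}.
\end{equation}

Third, by multiplicity one, the Fricke involution takes $F$ to a multiple of the dual newform $\overline{F(-\bar z)}$. Equivalently, there is a constant $\eta$ with $|\eta|=1$ such that
\begin{equation}\label{eq:fricke}
F(\iota z)=\eta\,(\bar z/|z|)^k\,\overline{F(z)},\qquad\text{where }\iota z:=\frac1{q\bar z}=\frac{z}{q|z|^2}.
\end{equation}
The involution $\iota$ preserves $d\omega$ and every ray from the origin.

\subsection{Two classical tools}

Weil's bound \cite[Corollary 11.12]{IK} gives
\begin{equation}\label{eq:weil}
S(h,h;r):=\sum_{\substack{d\bmod r\\ (d,r)=1}}e\Big(\frac{h(d+\bar d)}r\Big)\ll(h,r)^{1/2}r^{1/2+\epsilon}.
\end{equation}

We count zeros with Selberg's version of Jensen's formula for a half-strip. Let $T\geq3$ and $\sigma\in\R$. If $H$ is entire and $H(s)=1+O(2^{-\re(s)})$ as $\re(s)\to\infty$, then
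\begin{multline}\label{eq:jensen}
4T\sum_{\substack{H(\beta+i\gamma)=0\\ \beta>\sigma,\ |\gamma|<T}}\cos\Big(\frac{\pi\gamma}{2T}\Big)\sinh\Big(\frac{\pi(\beta-\sigma)}{2T}\Big)
=\int_{-T}^T\cos\Big(\frac{\pi t}{2T}\Big)\log|H(\sigma+it)|\,dt\\
+\int_\sigma^\infty\sinh\Big(\frac{\pi(x-\sigma)}{2T}\Big)\log|H(x+iT)H(x-iT)|\,dx.
\end{multline}
This is Green's identity for $\log|H|$ and the harmonic weight on the left. It is stated for a rectangle in \cite[Lemma 14]{Selberg46} and \cite[Lemma 2.1]{CS}. The contribution of the right edge tends to zero as that edge recedes, because $\pi/(2T)<\log2$.

\section{Proof of Theorem \ref{thm:main}}

Fix $\varpi>0$ and $\kappa$ with $\frac c2<\kappa\varpi<\varpi<\frac17$. Let $T$ be large, and put
\[
X=T^\varpi,\qquad\delta=\frac1{\log X},\qquad \mathcal S=\{z\in\HH\colon|x|\leq Ty\}.
\]
Fix a smooth function $P$ that is supported in $[-1,1]$ and equals $1$ on $[0,\kappa]$. The mollifier and the mollified form are
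\[
M(s)=\sum_{a\leq X}\xi_aa^{\frac12-s},\qquad\Phi(z)=\sum_{a\leq X}\xi_aF(az),\qquad\text{where }\xi_a=\frac{\mu_\pi(a)P(\delta\log a)}{\sqrt a}.
\]
Since $\sum_a|\mu_\pi(a)|a^{-1-\epsilon}$ converges,
\begin{equation}\label{eq:l1}
\sum_{a\leq X}|\xi_a|\ll X^{1/2+\epsilon}.
\end{equation}
For $R\in C_c^\infty(\R)$, define
\[
\nu_R(n)=\sum_{am=n}\mu_\pi(a)R(\delta\log a)\lambda(m).
\]
Then $\nu_P(1)=1$ and $\nu_P(n)=0$ for $1<n\leq X^\kappa$, so
\begin{equation}\label{eq:gap}
L(s,\pi)M(s)-1=\sum_{n>X^\kappa}\frac{\nu_P(n)}{n^s}\quad(\sigma>1),\qquad
\Phi(z)-\W(z)=\sum_{n>X^\kappa}\frac{\nu_P(n)}{\sqrt n}\W(nz).
\end{equation}
Also, \eqref{eq:KS} gives $\nu_P(n)\ll d_4(n)n^{7/64}\ll\sqrt n$, where $d_4$ is the fourfold divisor function.

Our first lemma handles the off-diagonal terms. It applies to any bounded invariant function.

\begin{lemma}\label{lem:offdiag}
Let $G\colon\HH\to\C$ be continuous and $\Gamma_0(Q)$-invariant, with $|G|\leq1$. Put $G_h(y)=\int_0^1G(x+iy)e(-hx)\,dx$. If $h$ is a nonzero integer and $0<Y\leq1$, then
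\[
\int_Y^\infty|G_h(y)|\frac{dy}{y^2}\ll\Big(\frac{|h|Q}Y\Big)^\epsilon(h,Q)^{1/4}\big(Q^{1/2}Y^{-1/2}+Y^{-3/4}\big).
\]
\end{lemma}

\begin{proof}
Let $\phi(z)=e(hx)G_h(y)/|G_h(y)|$ if $y\geq Y$ and $G_h(y)\neq0$, and let $\phi(z)=0$ otherwise. Write $\Gamma=\Gamma_0(Q)$, let $\Gamma_\infty$ be the stabilizer of $\infty$, and form the Poincar\'e series $\mathcal P(z)=\sum_{g\in\Gamma_\infty\backslash\Gamma}\phi(gz)$. By unfolding and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\int_Y^\infty|G_h(y)|\frac{dy}{y^2}=\int_{\Gamma\backslash\HH}G\overline{\mathcal P}\,d\omega\leq\omega(\Gamma\backslash\HH)^{1/2}\|\mathcal P\|_2\ll Q^{1/2+\epsilon}\|\mathcal P\|_2.
\end{equation}

The nontrivial cosets correspond to coprime bottom rows $(r,d)$ with $r>0$ and $Q\mid r$, and for these
\[
gz\equiv\frac{\bar d}r-\frac1{r^2(z+d/r)}\pmod 1.
\]
We have $\|\mathcal P\|_2^2=\int_{\Gamma_\infty\backslash\HH}\mathcal P\overline\phi\,d\omega$. Summing over $d$ in a residue class modulo $r$ extends the $x$-integral to $\R$, and translating $z$ by $-d/r$ then gives
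\[
\|\mathcal P\|_2^2=\int_{\Gamma_\infty\backslash\HH}|\phi|^2d\omega+\sum_{\substack{r>0\\ Q\mid r}}S(h,h;r)\int_\HH\overline{\phi(z)}\,\phi\Big(\frac{-1}{r^2z}\Big)d\omega .
\]
The first term is at most $1/Y$. The last integrand vanishes unless $y\geq Y$ and $y\geq r^2|z|^2Y$. These conditions force $r\leq1/Y$ and $|x|\leq r^{-1}\sqrt{y/Y}$, so they define a region of area at most
\[
\int_Y^\infty\frac2r\sqrt{\frac yY}\,\frac{dy}{y^2}=\frac4{rY}.
\]
(The same computation with $|\phi|$ in place of $\phi$ justifies the unfoldings.) Now write $r=Qj$ and apply \eqref{eq:weil}. Since $(h,Qj)\leq(h,Q)(h,j)$ and
\[
\sum_{j\leq J}\frac{(h,j)^{1/2}}{j^{1/2}}\leq\sum_{d\mid h}\ \sum_{j\leq J/d}\frac1{j^{1/2}}\ll|h|^\epsilon J^{1/2},
\]
we obtain
\[
\|\mathcal P\|_2^2\ll\frac1Y\Big(1+\sum_{j\leq1/(QY)}\frac{|S(h,h;Qj)|}{Qj}\Big)\ll\frac1Y+\Big(\frac{|h|}Y\Big)^\epsilon\frac{(h,Q)^{1/2}}{QY^{3/2}}.
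\]
Inserting this into \eqref{eq:CS} proves the lemma.
\end{proof}

The next lemma handles the diagonal terms.

\begin{lemma}\label{lem:diag}
If $R\in C_c^\infty(\R)$, then $\sum_{n\geq1}|\nu_R(n)|^2n^{-1-2\delta}\ll_R1$.
\end{lemma}

\begin{proof}
By Fourier inversion, $\nu_R(n)=\int_\R\widehat R(v)\lambda_v(n)\,dv$, where
\[
\lambda_v(n)=\sum_{am=n}\mu_\pi(a)a^{2\pi i\delta v}\lambda(m).
\]
The function $\lambda_v$ is multiplicative, $\lambda_v(p)=\lambda(p)(1-p^{2\pi i\delta v})$, and $|\lambda_v(n)|\leq d_4(n)n^{7/64}$. In particular, $\sum_p\sum_{j\geq2}|\lambda_v(p^j)|^2p^{-j}\ll1$. Using the inequality $|1-e^{2\pi iu}|^2\ll1-e^{-|u|}$ for $u\in\R$, and then \eqref{eq:RS}, we find that
\[
\sum_p\frac{|\lambda_v(p)|^2}{p^{1+2\delta}}\ll\sum_p\frac{|\lambda(p)|^2(1-p^{-\delta|v|})}{p^{1+2\delta}}
=\int_{2\delta}^{(2+|v|)\delta}\sum_p\frac{|\lambda(p)|^2\log p}{p^{1+x}}\,dx\ll\log(2+|v|).
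\]
The Euler product therefore gives $\sum_n|\lambda_v(n)|^2n^{-1-2\delta}\ll(2+|v|)^{B}$, with $B$ depending only on $\pi$. Since $\widehat R$ decays rapidly, Minkowski's inequality finishes the proof.
\end{proof}

Together these lemmas bound the mass of $\Phi$ in the sector.

\begin{proposition}\label{prop:sector}
We have $\int_{\mathcal S}|\Phi|^2\,d\omega\ll T$.
\end{proposition}

\begin{proof}
Put $Y=1/(2qTX)$. If $z\in\mathcal S$, then $\iota z\in\mathcal S$ and
\[
\im(z)\im(\iota z)=\frac{y^2}{q|z|^2}\geq\frac1{q(1+T^2)}\geq X^2Y^2.
\]
Thus $\iota$ maps the part of $\mathcal S$ below height $Y$ into the part above height $X^2Y$. Since $a\cdot\iota z=\iota(z/a)$, \eqref{eq:fricke} gives $|\Phi(\iota z)|=|\sum_a\overline{\xi_a}F(z/a)|$. Hence
\[
\int_{\mathcal S}|\Phi|^2d\omega\leq\int_{\mathcal S\cap\{y\geq Y\}}\Big|\sum_{a\leq X}\xi_aF(az)\Big|^2d\omega+\int_{\mathcal S\cap\{y\geq X^2Y\}}\Big|\sum_{a\leq X}\overline{\xi_a}F(z/a)\Big|^2d\omega.
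\]
Fix an even Schwartz function $w\geq0$ such that $w\geq1$ on $[-1,1]$ and $\widehat w$ is supported in $[-1,1]$. Majorize the indicator function of $\mathcal S$ by $w(x/(Ty))$ and expand both squares. In the term $\xi_a\overline{\xi_b}F(z/b)\overline{F(z/a)}$ of the second square, replace $z$ by $abz$; this preserves $x/y$ and $d\omega$. The result is
\begin{equation}\label{eq:expand}
\int_{\mathcal S}|\Phi|^2d\omega\leq\sum_{a,b\leq X}\xi_a\overline{\xi_b}\Big(J_{a,b}(Y)+J_{a,b}\Big(\frac{X^2Y}{ab}\Big)\Big),
\end{equation}
where
\[
J_{a,b}(Z):=\int_Z^\infty\int_\R w\Big(\frac x{Ty}\Big)F(az)\overline{F(bz)}\,\frac{dx\,dy}{y^2}.
\]
Both values of $Z$ in \eqref{eq:expand} satisfy $Z\geq Y$.

The function $G(z)=F(az)\overline{F(bz)}$ is bounded uniformly in $a$ and $b$. It is invariant under $\Gamma_0(qab)$, because by \eqref{eq:automorphy} the functions $F(az)$ and $F(bz)$ transform under this group by the same factor of modulus one. Expanding $G$ in its Fourier series gives
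\[
J_{a,b}(Z)=\sum_{h\in\Z}\int_Z^\infty Ty\,\widehat w(hTy)\,G_h(y)\frac{dy}{y^2}.
\]
For $h\neq0$ and $y\geq Y$, the factor $Ty\,\widehat w(hTy)$ is $O(1/|h|)$, and it vanishes unless $|h|\leq2qX$. By Lemma \ref{lem:offdiag} and the inequality $X^3\leq T$, the terms with $h\neq0$ contribute
\[
\ll T^\epsilon\big(X(TX)^{1/2}+(TX)^{3/4}\big)\sum_{1\leq h\leq2qX}\frac{(h,qab)}h\ll T^\epsilon(TX)^{3/4}
\]
to $J_{a,b}(Z)$. By \eqref{eq:l1}, their total contribution to \eqref{eq:expand} is $O(T^{3/4+\epsilon}X^{7/4})$. This is $O(T)$ because $\varpi<\frac17$.

By \eqref{eq:fourier}, the term $h=0$ of $J_{a,b}(Z)$ equals
\[
T\widehat w(0)\sum_{\substack{m,n\geq1\\ am=bn}}\frac{\lambda(m)\overline{\lambda(n)}}{\sqrt{mn}}V(amZ),\qquad\text{where }V(u):=\int_{|y|\geq u}|W(y)|^2\frac{dy}{|y|}.
\]
These terms contribute $T\widehat w(0)(D+D^*)$ to \eqref{eq:expand}, where $D$ comes from $Z=Y$ and $D^*$ from $Z=X^2Y/(ab)$. Group the terms of $D$ by the integer $\ell=am=bn$, and those of $D^*$ by the rational number $u=m/b=n/a$. Then
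\[
D=\sum_{\ell\geq1}\frac{|\nu_P(\ell)|^2}\ell V(Y\ell),\qquad
D^*=\sum_{u\in\Q_{>0}}\Big|\sum_{m/b=u}\frac{\overline{\xi_b}\lambda(m)}{\sqrt m}\Big|^2V(X^2Yu).
\]
By \eqref{eq:W}, we have $0\leq V(u)\leq u^{-2\delta}\int_\R|W(y)|^2|y|^{2\delta-1}dy\ll u^{-2\delta}$. Moreover, $Y^{-2\delta}\ll1$. Hence $D\ll1$ by Lemma \ref{lem:diag}. In $D^*$, we use $V(X^2Yu)\ll u^{-2\delta}$, expand the square again, and regroup by $\ell$. Since $u=\ell/(ab)$, this gives
\[
D^*\ll\sum_{\ell\geq1}\frac1{\ell^{2\delta}}\Big|\sum_{am=\ell}\frac{\xi_aa^{2\delta}\lambda(m)}{\sqrt m}\Big|^2=\sum_{\ell\geq1}\frac{|\nu_R(\ell)|^2}{\ell^{1+2\delta}},\qquad\text{where }R(x)=e^{2x}P(x).
\]
The rearrangements are valid because $\sum_m|\lambda(m)|^2m^{-1-2\delta}$ converges, by \eqref{eq:KS} and \eqref{eq:RS}. Lemma \ref{lem:diag} now shows that $D^*\ll1$.
\end{proof}

To return from the sector to the $L$-function, we use the kernel
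\[
K(s,u):=\int_\R W(v)e(uv)|v|^{s-\frac32}\,dv,\qquad u\in\R.
\]
By \eqref{eq:W}, it is holomorphic for $\sigma>\frac14$, and it is $O(1)$ for $\frac12\leq\sigma\leq1$.

\begin{lemma}\label{lem:kernel}
If $\frac12\leq\sigma\leq1$ and $|t|\leq T$, then $\int_{-T}^T|K(s,u)|^2du\gg1$.
\end{lemma}

\begin{proof}
Fix a smooth function $\psi$ supported in $[1,2]$ with $\int W(v)\psi(v)\,dv=1$, and put $g(v)=\psi(v)|v|^{\frac32-s}$. Fourier inversion gives
\[
1=\int_\R W(v)|v|^{s-\frac32}g(v)\,dv=\int_\R K(s,u)\widehat g(u)\,du.
\]
The integral defining $\widehat g(u)$ has phase $-t\log v-2\pi uv$. If $|u|\geq T$ and $v\in[1,2]$, the first derivative of this phase is at least $|u|$ in absolute value, and the next two are $O(|u|)$. Two integrations by parts give $\widehat g(u)\ll u^{-2}$, so the range $|u|\geq T$ contributes $O(1/T)$. Since $\|\widehat g\|_2=\|g\|_2\ll1$ and $T$ is large, the lemma follows from the Cauchy--Schwarz inequality on $[-T,T]$.
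\end{proof}

\begin{corollary}\label{cor:moment}
Uniformly for $\frac12<\sigma\leq1$,
\[
\int_{-T}^T|L(\sigma+it,\pi)M(\sigma+it)-1|^2dt\ll T^{1-c(\sigma-\frac12)}.
\]
\end{corollary}

\begin{proof}
Let $E=\Phi-\W$. For $u\in\R$ and $\sigma>1$, termwise integration in \eqref{eq:gap} gives
\[
\int_0^\infty E(uy+iy)\,y^{s-\frac12}\frac{dy}y=\big(L(s,\pi)M(s)-1\big)K(s,u).
\]
The function $E$ is bounded and decays exponentially as $y\to\infty$, so the identity extends by analytic continuation to $\sigma>\frac12$. Apply Plancherel's theorem for the Mellin transform, integrate over $|u|\leq T$, and substitute $x=uy$. Together with Lemma \ref{lem:kernel}, this yields
\begin{align*}
\int_{-T}^T|L(s,\pi)M(s)-1|^2dt&\ll\int_{-T}^T\int_\R|L(s,\pi)M(s)-1|^2|K(s,u)|^2\,dt\,du\\
&=2\pi\int_{\mathcal S}|E(z)|^2y^{2\sigma-1}d\omega .
\end{align*}

We split the last integral at height $y_0=T^{-c/2}$. By \eqref{eq:W}, $\int_{\mathcal S}|\W|^2d\omega\ll T$. Hence, by Proposition \ref{prop:sector}, the part with $y\leq y_0$ is $O(Ty_0^{2\sigma-1})$. Next, \eqref{eq:W} and \eqref{eq:gap} give
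\[
E(z)\ll_j\sum_{n>X^\kappa}(ny)^{-j}\ll_j X^\kappa(X^\kappa y_0)^{-j}(y_0/y)^j\qquad\text{for every $j\geq2$}.
\]
Since $X^\kappa y_0=T^{\kappa\varpi-c/2}$ is a fixed positive power of $T$, a large fixed $j$ gives $E(z)\ll y_0/y$ for $y\geq y_0$. The part with $y\geq y_0$ is therefore
\[
\ll T\int_{y_0}^\infty\Big(\frac{y_0}y\Big)^2y^{2\sigma-1}\frac{dy}y\ll Ty_0^{2\sigma-1}.
\]
Finally, $Ty_0^{2\sigma-1}=T^{1-c(\sigma-\frac12)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are no zeros with $\beta>1$, so we may assume that $\sigma\leq1$. It is then enough to prove the stated bound for $N_\pi(\sigma,T/2)$ with $T$ large. If $\sigma\leq\frac12+\frac1{\log T}$, this follows from \eqref{eq:count}. Otherwise, put $\sigma'=\sigma-\frac1{\log T}>\frac12$, and apply \eqref{eq:jensen} at $\sigma'$ to
\[
H(s)=1-\big(L(s,\pi)M(s)-1\big)^2.
\]
This function is entire, and \eqref{eq:gap} shows that $H(s)=1+O(2^{-\re(s)})$ for $\re(s)\geq2$, uniformly in $T$.

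Every zero of $L(s,\pi)$ is a zero of $H$ of at least the same order. All terms on the left of \eqref{eq:jensen} are nonnegative, and a zero with $\beta\geq\sigma$ and $|\gamma|\leq T/2$ contributes at least $\beta-\sigma'\geq1/\log T$.

On the right, the inequality $\log|H(s)|\leq|L(s,\pi)M(s)-1|^2$ and Corollary \ref{cor:moment} bound the first integral from above by $O(T^{1-c(\sigma'-\frac12)})$. The second integral is bounded above by $O(1)$. Indeed, for $x\leq2$ the hyperbolic sine is $O(1/T)$ and $|H(x\pm iT)|\leq T^{O(1)}$, while for $x\geq2$ the integrand is $O(e^{\pi x/(2T)}2^{-x})$. We conclude that
\[
\frac{N_\pi(\sigma,T/2)}{\log T}\ll T^{1-c(\sigma'-\frac12)}+1\ll T^{1-c(\sigma-\frac12)}.\qedhere
\]
\end{proof}

\end{document}
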